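\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ass}{Assumption}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\begin{document}

\title[Genetic diversity under long-range dispersal]{Coexistence and loss of genetic diversity in a population expanding by long-range dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Range expansion; Long-range first-passage percolation; Two-type Richardson model; Coexistence; Coupling}
\subjclass[2020]{60K35, 92D25, 60J27, 92D15}

\begin{abstract}
Two types compete for the sites of $\Z^d$. An occupied site colonises a vacant site at distance $r$ at a rate proportional to $r^{-\alpha}$. Paulose and Hallatschek predicted that neutral diversity is preserved when $d<\alpha<2d$ and lost when $2d<\alpha<2d+1$. We prove both predictions in every dimension. In the second regime, one type takes all but finitely many sites, whatever the two colonisation rates. In the first regime, neutral frequencies freeze, and two types with different rates can both grow forever as soon as the ratio of the rates exceeds an explicit constant smaller than one. Thus the rule proposed by H\"aggstr\"om and Pemantle for nearest-neighbour growth, that coexistence is possible exactly when the rates are equal, fails in both directions.
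\end{abstract}

\maketitle

\section*{Introduction}

Range expansions leave lasting marks on the genetic composition of a species. When dispersal is local, a few individuals at the edge found all later generations, and a growing colony splits into sectors which each carry a single type \cite{HHRN}. Many organisms, however, occasionally send a seed or a spore very far. Simulations show that such events may either erase diversity or protect it \cite{INH,BZP}. A similar question arises for soft selective sweeps in a spatial population, where several mutant clones compete for territory \cite{PHH}.

We study this question in a lattice model where each site belongs forever to the first type that reaches it, and where the rate of colonisation decays as the power $-\alpha$ of the distance. Using simulations and a coarse-grained approximation, Paulose and Hallatschek \cite{PH} predicted a transition at $\alpha=2d$. For $d<\alpha<2d$ a positive amount of neutral diversity should persist, whereas for $2d<\alpha<2d+1$ one type should take over. We prove this prediction. We also treat types with different rates, and find that a slower type can persist forever when $\alpha<2d$.

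The nearest-neighbour version of the model is the two-type Richardson model of H\"aggstr\"om and Pemantle \cite{HP98}. In dimension $d\geq2$, two types with equal rates coexist with positive probability \cite{HP98,GM,Ho}. H\"aggstr\"om and Pemantle conjectured that coexistence is impossible for unequal rates, and proved it for all but countably many values of their ratio \cite{HP00}. With long-range dispersal and a single type, the growth regimes were described by Hallatschek and Fisher \cite{HF}, and the growth exponents were established by Chatterjee and Dey \cite{CD}. Lodewijks and Maitra \cite{LM} analysed long-range competition on a large torus when $\alpha<d$, where the early growth is close to a branching process. We know of no earlier rigorous result on coexistence for $d<\alpha<2d+1$.

Our starting point is the method used by Smadi \cite{Sm} for selective sweeps from recurrent mutations. She couples the families founded by successive mutants with independent processes without competition. She then controls the family frequencies by martingales whose quadratic variation becomes small as the population grows. In her work the first step takes place once, at the start of the sweep. Here long-distance migrants play the role of the mutants, and we repeat both steps on every time scale. The geometric tools have other origins. The picture of a core surrounded by colonies comes from \cite{HF,PH}. Hierarchical paths and recursive bounds on the mean volume appear in \cite{Bi,Tr,CD}, and the renormalisation in the Appendix follows an idea of Berger \cite{Be}. Our bottleneck construction is in the spirit of proofs of confluence of geodesics, such as \cite{GwM}.

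Section \ref{s:model} defines the process. The results are stated in Section \ref{s:results} and interpreted in Section \ref{s:disc}. Section \ref{s:coupl} contains a percolation representation, the coupling of migrant families and a martingale estimate. The four theorems are proved in Sections \ref{s:growth} to \ref{s:slow}, and the Appendix collects technical lemmas.

\section{Model}\label{s:model}

Fix $d\geq1$, $\alpha>d$ and $\lambda\in(0,1]$. We write $|x|$ for the supremum norm on $\Z^d$, $\Lambda_r=\{x\in\Z^d:|x|\leq r\}$, and $\#A$ for the cardinality of $A$. Let
\[
J(x)=|x|^{-\alpha}\quad(x\neq0),\qquad \ell=\sum_{x\neq0}J(x)<\infty .
\]
A site is either vacant or occupied by type $1$ or $2$. The set of sites of type $i$ at time $t$ is $A_i(t)$, and $A(t)=A_1(t)\cup A_2(t)$. The initial sets $A_1(0)$ and $A_2(0)$ are finite, disjoint and nonempty. A site $x\in A_i(t)$ colonises a vacant site $y$ at rate
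\[
\lambda_iJ(x-y),\qquad\text{where }\lambda_1=1,\ \lambda_2=\lambda .
\]
The site $y$ then keeps the type $i$ forever. We call $x$ the \emph{parent} of $y$, and $(x,y)$ a \emph{jump} of length $|x-y|$. The \emph{line} of $y$ is the sequence of jumps leading from $A(0)$ to $y$. A site is a descendant of every site on its line, itself included.

The size $\#A(t)$ is dominated by a Yule process of rate $\ell$, so there is no explosion. Every site $y$ is occupied at a finite time $\tau(y)$. We say that the types \emph{coexist} if each of them eventually occupies infinitely many sites, and we denote the frequency of type $1$ by
\[
X(t)=\#A_1(t)/\#A(t).
\]
The case $\lambda=1$ is called neutral. We distinguish three ranges for the dispersal exponent.

\begin{ass}\label{a1} $d<\alpha<2d$.\end{ass}
\begin{ass}\label{a2} $2d<\alpha<2d+1$.\end{ass}
\begin{ass}\label{a3} $\alpha>2d+1$.\end{ass}

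By \cite{CD}, the range of a one-type population grows like a stretched exponential under Assumption \ref{a1}, like $t^{1/(\alpha-2d)+o(1)}$ under Assumption \ref{a2}, and linearly under Assumption \ref{a3}. The last case is close to the nearest-neighbour model, and we return to it only in Section \ref{s:short}. Under Assumption \ref{a1} we use the notation
\[
\beta=\frac d\alpha\in\Big(\frac12,1\Big),\qquad a=\frac\alpha d-1=\frac1\beta-1\in(0,1),\qquad p=\log_2(2\beta)\in(0,1).
\]

\section{Results}\label{s:results}

We first need the size of the population under Assumption \ref{a1}, more precisely than the exponent found in \cite{CD}. The following result is a counterpart of a theorem of Biskup and Lin \cite{BL} on distances in long-range percolation.

\begin{theo}\label{t:growth}
Suppose that Assumption \ref{a1} holds and $\lambda=1$. There is a continuous, concave and strictly increasing function $h$ on $[0,\infty)$, depending only on $d$ and $\alpha$, such that $h(2t)=2\beta h(t)$ for all $t\geq0$ and, as $t\to\infty$,
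\[
\frac{\log\E[\#A(t)]}{h(t)}\to1,\qquad \frac{\log\#A(t)}{h(t)}\to1\quad\text{almost surely}.
\]
\end{theo}

The scaling relation shows that $h(t)/t^p$ is bounded away from $0$ and $\infty$. In the same regime, neutral frequencies stop fluctuating after an initial phase, and they can be trapped near any value.

\begin{theo}\label{t:neutral}
Suppose that Assumption \ref{a1} holds and $\lambda=1$.
\begin{enumerate}
\item There is $\eps\in(0,1)$ such that, almost surely, for all large enough $u$ and all $t\geq u$,
\[
\inf_{[\eps u/2,\,u]}X-\frac2{\eps u}\ \leq\ X(t)\ \leq\ \sup_{[\eps u/2,\,u]}X+\frac2{\eps u}.
\]
\item For every $q\in(0,1)$ and $\zeta>0$,
\[
\P\Big(\limsup_{t\to\infty}|X(t)-q|\leq\zeta\Big)>0 .
\]
\end{enumerate}
\end{theo}

When long jumps are somewhat rarer, diversity is lost completely.

\begin{theo}\label{t:loss}
Suppose that Assumption \ref{a2} holds, and let $\lambda\in(0,1]$. Almost surely, for every $t$, there is a site occupied after time $t$ from which all but finitely many sites of $\Z^d$ descend. In particular, coexistence has probability $0$.
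\end{theo}

Two sites sampled independently and uniformly in $A(t)$ have different types with probability $2\E[X(t)(1-X(t))]$. Theorems \ref{t:neutral} and \ref{t:loss} therefore give the prediction of \cite{PH}.

\begin{cor}
Let $\lambda=1$. As $t\to\infty$, the probability that two uniformly sampled sites have different types stays bounded away from $0$ under Assumption \ref{a1}, and tends to $0$ under Assumption \ref{a2}.
\end{cor}

Our last result concerns unequal rates under Assumption \ref{a1}. Put
\[
\lambda_*=4a^{1/p}.
\]
Since $4^{-p}-a=(1-\alpha/2d)^2>0$, we have $\lambda_*<1$.

\begin{theo}\label{t:slow}
Suppose that Assumption \ref{a1} holds and $\lambda_*<\lambda\leq1$. Then the two types coexist with positive probability.
\end{theo}

For $\alpha=3d/2$ we have $\lambda_*\approx0.753$. The constant $\lambda_*$ tends to $0$ as $\alpha\downarrow d$, and to $1$ as $\alpha\uparrow2d$.

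Below, $c$ and $C$ are positive constants which may vary from one formula to the next.

\section{Discussion}\label{s:disc}

\subsection{The number of founders}
The transition at $\alpha=2d$ has a simple heuristic explanation. Under Assumption \ref{a1}, the population at time $t$ consists of a very large number of colonies, founded by migrants at times of order $t$. Each migrant comes from so far that its parent is almost uniform in the population of that time. The sampling errors are therefore summable over the successive time scales, and the frequencies freeze. Under Assumption \ref{a2}, only a bounded number of colonies matter on each scale. Each scale then offers a fixed chance that one migrant surrounds everybody else.

\subsection{Persistence of a slower type}
A slower type cannot hold its ground against the bulk of the faster one, but it can keep moving. Suppose that it founds an outpost at time $t$ which is left alone until time $2t$. The outpost reaches a size of about $e^{h(\lambda t)}$. It can then send a migrant to a distance of about $e^{h(\lambda t)/(\alpha-d)}$. The new outpost is left alone until time $4t$ if this distance exceeds $e^{h(4t)/d}$, that is, if $h(\lambda t)>ah(4t)$. This is the origin of $\lambda_*$.

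\subsection{Short jumps}\label{s:short}
Under Assumption \ref{a3}, neutral coexistence is possible again, by the argument of Garet and Marchand \cite{GM}, which we recall. Let $T$ be the passage time of Section \ref{s:coupl} and $T_n=T(0,ne_1)$. By \cite{CD} and the subadditive ergodic theorem, $T_n/n$ converges in $L^1$ to a constant $\nu>0$. The variables $D_k=T(0,kne_1)-T(ne_1,kne_1)$ are at most $T_n$, and their means converge to $n\nu$ in the Ces\`aro sense. Moreover
\[
n\nu\,\P(D_k\leq0)\leq\E[T_n-D_k]+\E|T_n-n\nu|.
\]
So $\liminf_k\P(D_k\leq0)$ is small for large $n$. If the types start from $0$ and $ne_1$, the second one is thus infinite with probability close to $1$, and by symmetry so is the first. Hence the possibility of neutral coexistence is not monotone in $\alpha$.

\subsection{Remaining questions}
We do not treat the boundary values $\alpha=2d$ and $\alpha=2d+1$. Under Assumption \ref{a1}, we do not show that $X(t)$ converges, and we do not decide whether coexistence is possible for $\lambda\leq\lambda_*$.

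\section{Percolation representation and couplings}\label{s:coupl}

\subsection{Percolation representation}
Give each pair $e=\{x,y\}$ of distinct sites, called an edge, an independent exponential weight $w_e$ of rate $J(x-y)$. Let $T(x,y)$ be the infimum of the total weights of paths from $x$ to $y$. For a set $D$, define $T_D$ in the same way with paths contained in $D$. For a finite set $A$, let
\[
B_A(t)=\{y:T(A,y)\leq t\},\qquad \Phi(t,A)=\E[\#B_A(t)].
\]
By lack of memory, $B_A(\cdot)$ is the occupied set of the neutral process started from $A$, and lines are geodesics. We put
\[
V(t)=\#B_0(t),\qquad g(t)=\E[V(t)],\qquad G(t)=\max_{0\leq s\leq t}g(s)g(t-s).
\]
Since $B_A(t)=\bigcup_{x\in A}B_x(t)$ and each site colonises at a rate at most $\ell$,
\begin{equation}\label{basic}
0\leq\Phi(t,A\cup\{y\})-\Phi(t,A)\leq g(t),\qquad 0\leq\partial_t\Phi(t,A)\leq\ell\,\Phi(t,A).
\end{equation}

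The two-type process can be built in two ways. With \emph{common weights}, type $i$ needs the time $w_e/\lambda_i$ to cross $e$. With \emph{independent weights}, it needs the time $w^i_e/\lambda_i$, where $w^1$ and $w^2$ are independent copies of $w$. In both cases the crossing starts when the first endpoint of $e$ is occupied, and it succeeds if the other endpoint is still vacant when it ends.

\subsection{Coupling of migrant families}
Consider the neutral process at a stopping time $\sigma$, and let $v$ be an occupied site. The residual weights of the edges with a vacant endpoint are again independent exponential variables. Resampling the other weights gives the following coupling.

\smallskip
\noindent(C) \emph{Given the past at time $\sigma$, the set of sites occupied at time $\sigma+u$ whose last ancestor occupied at time $\sigma$ is $v$ is contained in a set distributed as $B_v(u)$.}
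\smallskip

For $\sigma=\tau(v)$, this compares the family founded by $v$ with a population growing without competition. Set $K=e\ell+1$.

\begin{lem}\label{l:first}
Let $A$ be finite and $t\geq1$.
\begin{enumerate}
\item The mean number of sites of $B_A(t)$ whose line has more than $Kt$ jumps is at most $\#A\,e^{-t}$.
\item Let $S\subset[0,t]$ be a Borel set, $D\subset\Z^d$ and $L>0$. The mean number of sites of $B_A(t)$ whose line contains a jump of length at least $L$, made from a site of $D$ at a time in $S$, is at most
\[
CL^{d-\alpha}\int_S\E[\#(B_A(s)\cap D)]\,g(t-s)\,ds .
\]
\item For $R>0$, the mean number of sites of $B_0(t)$ whose line has more than $Kt$ jumps or leaves $\Lambda_R$ is at most $1+Ct^{\alpha-d+1}R^{d-\alpha}G(t)$.
\item For $y\neq0$, $\P(y\in B_0(t))\leq e^{-t}+Ct^{\alpha+1}|y|^{-\alpha}G(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
By comparison with a Yule process, the mean number of sites whose line has $k$ jumps is at most $\#A\,(\ell t)^k/k!$. The sum over $k>Kt$ is at most $\#A\,e^{-Kt+e\ell t}$, which gives (1).

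An occupied site $x$ colonises $v$ at a rate at most $J(x-v)$. By (C), if this happens at time $s$, then $v$ has on average at most $g(t-s)$ descendants at time $t$. As $\sum_{|z|\geq L}J(z)\leq CL^{d-\alpha}$, we get (2).

A line from $0$ which leaves $\Lambda_R$ and has at most $Kt$ jumps contains a jump of length at least $R/(Kt)$. So (3) follows from (1) and (2). In the same way, with $L=|y|/(Kt)$,
\[
\P(y\in B_0(t))\leq e^{-t}+\int_0^t\sum_{x,v}\P(x\in B_0(s))\,L^{-\alpha}\,\P(y\in B_v(t-s))\,ds\leq e^{-t}+tL^{-\alpha}G(t).\qedhere
\]
\end{proof}

\subsection{A martingale estimate}
The next lemma says that the size of a population is concentrated as soon as its mean is much larger than the mean contribution of one family. A variance bound of the same kind was used by Aldous \cite{Al} for hitting times.

\begin{lem}\label{l:conc}
For every finite nonempty $A$, $t\geq0$ and $y\geq1/2$,
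\begin{equation}\label{conc}
\P\big(|\#B_A(t)-\Phi(t,A)|\geq y\,\Phi(t,A)\big)\leq2\exp\Big(-\frac{c\,y\,\Phi(t,A)}{(1+t)g(t)}\Big).
\end{equation}
Moreover,
\begin{equation}\label{PZ}
\P\big(V(t)\geq g(t)/2\big)\geq\frac c{1+t}.
\end{equation}
\end{lem}

\begin{proof}
The process $M_s=\Phi(t-s,B_A(s))$, $s\leq t$, is a martingale from $M_0=\Phi(t,A)$ to $M_t=\#B_A(t)$. By \eqref{basic}, its jumps lie in $[0,g(t)]$. By the backward Kolmogorov equation, the sum of the possible jumps at time $s$, weighted by their rates, equals $(\partial_t\Phi)(t-s,B_A(s))\leq\ell M_s$. Hence
\[
\langle M\rangle_s\leq\ell g(t)\int_0^sM_u\,du .
\]
Until the first time at which $|M_s-M_0|\geq yM_0$, we have $M_s\leq3yM_0$ and thus $\langle M\rangle_s\leq3\ell t g(t)yM_0$. Lemma \ref{l:bern} gives \eqref{conc}. For $A=\{0\}$ we also get $\E[V(t)^2]\leq(1+\ell t)g(t)^2$, and \eqref{PZ} follows from the Paley--Zygmund inequality.
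\end{proof}

\section{Proof of Theorem \ref{t:growth}}\label{s:growth}

Assumption \ref{a1} holds in this section. We first bound from below the effect of one round of long jumps. The bound does not depend on the shape of the initial set.

\begin{lem}\label{l:round}
For every finite nonempty $A$ and $u\geq0$, $\Phi(u+1,A)\geq c\,(\#A\cdot g(u))^\beta/(1+u)$.
\end{lem}

\begin{proof}
Since $T$ is symmetric, $z\in B_A(u+1)$ if and only if $B_z(u+1)$ meets $A$. Condition on $B_z(u)=z+A'$. The set $A'$ has the law of $B_0(u)$, whatever $z$. Put $R=(\#A\cdot\#A')^{1/\alpha}$ and
\[
W(z)=R^{-\alpha}\,\#\{(x,y)\in A\times A':|z+y-x|\leq R\}\leq1 .
\]
Either $z+A'$ already meets $A$, or it sends jumps to $A$ at a rate at least $W(z)$. In both cases $B_z(u+1)$ meets $A$ with conditional probability at least $1-e^{-W(z)}\geq W(z)/2$. For a fixed $A'$ we have $\sum_zW(z)=\#\Lambda_R\geq R^d$. Therefore $\Phi(u+1,A)\geq\frac12(\#A)^\beta\,\E[V(u)^\beta]$, and we conclude with \eqref{PZ}.
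\end{proof}

\begin{lem}\label{l:mean}
There is a function $h$ with the properties listed in Theorem \ref{t:growth} such that, as $t\to\infty$,
\begin{equation}\label{gG}
\log g(t)\sim h(t),\qquad\log G(t)\sim(1+a)h(t).
\end{equation}
\end{lem}

\begin{proof}
Write $H=\log g$. The Markov property at time $s$, Lemma \ref{l:round} and \eqref{PZ} give
\[
e^\ell g(s+u)\geq g(s+u+1)\geq\frac{c\,(g(s)g(u))^\beta}{(1+s)(1+u)}.
\]
Conversely, Lemma \ref{l:first}(3) with $R=G(t)^{1/\alpha}$ gives $g(t)\leq Ct^{\alpha-d+1}G(t)^\beta$ for $t\geq1$. Hence
\begin{equation}\label{rec}
\Big|H(t)-\beta\max_{0\leq s\leq t}\big(H(s)+H(t-s)\big)\Big|\leq C\log(2+t),\qquad t\geq0.
\end{equation}

Let $\hat H$ be the least concave majorant of $H$, which is finite because $H(t)\leq\ell t$. By \eqref{rec}, $H$ is bounded by the concave function $2\beta\hat H(t/2)+C\log(2+t)$, and so is $\hat H$. Since $2\beta>1$, iterating this bound shows that the sequence $(2\beta)^{-k}H(2^kt)$ is bounded for each $t$. By \eqref{rec} again, $H(2t)\geq2\beta H(t)-C\log(2+t)$, so this sequence is nondecreasing up to summable errors. It has a finite limit $h(t)$, and
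\[
h(2t)=2\beta h(t),\qquad h(t)\geq H(t)-C\log(2+t).
\]

We check that $h$ is not zero. For any $\theta\in(0,1)$, the rates $J$ are at least those with exponent $2d+\theta$. Lemma \ref{l:upper} thus gives $\E[T(0,x)]\leq C_\theta|x|^\theta$, whence $g(t)\geq c_\theta t^{d/\theta}$. So $H(t)/\log t\to\infty$, and $h$ is positive somewhere. As $h$ is nondecreasing, the scaling relation shows that $h(t)/t^p$ is bounded away from $0$ and $\infty$.

Passing to the limit in \eqref{rec} gives $\beta(h(s)+h(u))\leq h(s+u)=2\beta h((s+u)/2)$. Thus $h$ is midpoint concave and monotone, hence concave and continuous. It is strictly increasing because it is unbounded. The monotone functions $(2\beta)^{-k}H(2^k\,\cdot)$ converge uniformly on $[1,2]$, since their limit is continuous. This gives $H(t)\sim h(t)$, and \eqref{rec} gives the estimate on $G$.
\end{proof}

\begin{lem}\label{l:quenched}
For every $\eta>0$ there is an integrable random time $D_\eta$ such that $V(t)\geq e^{(1-\eta)h(t)}$ for all $t\geq D_\eta$.
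\end{lem}

\begin{proof}
We may assume that $\eta<1/3$ and $\beta(2-\eta)>1$. Let $u_0$ be large, $u_k=2^ku_0$ and $n_k=e^{(1-\eta)h(u_k)}$. If $\#A\geq n_k$, then Lemma \ref{l:round} and \eqref{gG} give
\[
\log\Phi(u_k+1,A)\geq(\beta(2-\eta)-o(1))\,h(u_k)=(1-\eta/2-o(1))\,h(u_{k+1}).
\]
So $\Phi(u_k+1,A)$ is at least $2n_{k+1}$, and at least $e^{ch(u_k)}g(u_k+1)$. By \eqref{conc}, $\P(\#B_A(u_k+1)<n_{k+1})\leq u_k^{-3}$ for all $k$, if $u_0$ is large enough.

Let $\sigma_k$ be the first time at which $V\geq n_k$. The Markov property gives $\P(\sigma_{k+1}-\sigma_k>j(u_k+1))\leq u_k^{-3j}$ for $j\geq1$. Also $\E[\sigma_0]\leq n_0$, since the total colonisation rate is always at least $1$. Hence
\[
D=\sigma_0+\sum_{k\geq0}(\sigma_{k+1}-\sigma_k-u_k-1)^+
\]
is integrable, and $\sigma_k\leq D+u_k+k$ for all $k$.

Apply this to finitely many values of $u_0$, chosen so that for every large $t$ one of the numbers $u_k$ lies in $[(1-2\eta)t,(1-\eta)t]$. Let $D'$ be the largest of the corresponding variables $D$. If $t\geq C(1+D')$, then $\sigma_k\leq t$. By concavity of $h$, $V(t)\geq n_k\geq e^{(1-3\eta)h(t)}$. This proves the lemma, as $\eta$ is arbitrarily small.
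\end{proof}

\begin{proof}[Proof of Theorem \ref{t:growth}]
The set $A(t)$ is a finite union of sets $B_x(t)$, so it is enough to consider $V$. Lemmas \ref{l:mean} and \ref{l:quenched} give the statement on the mean and the almost sure lower bound. By Markov's inequality and the Borel--Cantelli lemma, $V(n)\leq n^2g(n)$ for all large integers $n$. This gives the upper bound.
\end{proof}

\section{Proof of Theorem \ref{t:neutral}}\label{s:neutral}

Here Assumption \ref{a1} holds, $\lambda=1$, and constants may depend on $A(0)$. Let $\mathcal H$ be the $\sigma$-field generated by all the occupation times. The rates of $A(\cdot)$ do not depend on the genealogy. Therefore, given $\mathcal H$, the parents of the different sites are independent, and the parent of $v$ is $x\in A(\tau(v)-)$ with a probability proportional to $J(x-v)$.

By the scaling relation and the strict monotonicity of $h$, we can fix $\eps\in(0,1/4]$ and then $\delta\in(0,1)$ such that, for all $t$,
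\begin{equation}\label{consts}
h(\eps t)\leq\frac a4h(t),\qquad h\big((1-\eps/4)t\big)\leq(1-\delta)h(t).
\end{equation}
We put $\eta=\min(\eps,a\delta)/13$.

Let $s_0>0$. An \emph{$s_0$-colouring} gives a type to each site of $A(s_0)$, in a way which is independent, given $\mathcal H$, of the parents of the sites occupied after $s_0$. Later sites inherit the type of their parent. The true types form an $s_0$-colouring. For any colouring, $X$ denotes the frequency of type $1$.

\begin{lem}\label{l:avg}
With a probability which tends to $1$ as $s_0\to\infty$, uniformly over $s_0$-colourings, we have for all $t\geq4s_0/\eps$
\begin{equation}\label{avg}
\inf_{[\eps t/2,\,(1-\eps)t]}X-\frac2t\ \leq\ X(t)\ \leq\ \sup_{[\eps t/2,\,(1-\eps)t]}X+\frac2t .
\end{equation}
\end{lem}

\begin{proof}
Let $\Omega_0$ be the event that $\#A(s)\geq e^{(1-\eta/4)h(s)}$ for all $s\geq s_0$. By Lemma \ref{l:quenched}, $\P(\Omega_0)\to1$. We call a statement about time $t$ \emph{typical} if the probability that $\Omega_0$ occurs and the statement fails is at most $Ce^{-ct^p}$. Consider the grid of times $m^{1/3}\geq s_0$, with $m$ an integer. A typical statement holds at all grid times with a probability tending to $1$.

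\smallskip
\noindent\textbf{Step 1: reduction to the grid.} Let $t<t^+$ be consecutive grid times, so that $t^+-t\leq t^{-2}$. Given $\#A(t)=n$, the increment $\#A(t^+)-n$ is dominated by that of a Yule process, which has mean at most $Cnt^{-2}$ and variance at most $Cn$. By Chebyshev's inequality, typically
\begin{equation}\label{grid}
\#A(t^+)\leq(1+1/t)\,\#A(t),\qquad\text{and so}\qquad\sup_{t\leq s\leq t^+}|X(s)-X(t)|\leq1/t .
\end{equation}

Now fix a grid time $t\geq3s_0/\eps$. Write $h=h(t)$ and
\[
I=[\eps t,(1-\eps)t],\qquad R=e^{(1-\eta)h/d},\qquad\rho=e^{(1-3\eta)h/d}.
\]
It is enough to prove that $X(t)$ is typically within $Ce^{-ct^p}$ of the convex hull of the values $X(s-)$, $s\in I$. We call $v$ a \emph{founder} if $\tau(v)\in I$, $|v|\geq\rho e^{\eta h/d}$, and the parent of $v$ lies in $\Lambda_\rho$.

\smallskip
\noindent\textbf{Step 2: during $I$, few occupied sites lie outside $\Lambda_\rho$.} For $s\in I$ we have $\eps h\leq h(s)\leq(1-\delta)h$. Lemma \ref{l:first}(3) and \eqref{gG} give, uniformly in $s\in I$ and for large $t$,
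\begin{equation}\label{halo}
\frac{\E[\#(A(s)\setminus\Lambda_\rho)]}{g(s)}\leq e^{-\eps h+o(h)}+e^{ah(s)-a(1-3\eta)h+o(h)}\leq e^{-8\eta h}.
\end{equation}
Apply Markov's inequality at the integer points of $I$ and at its right end. Typically, $\#(A(s)\setminus\Lambda_\rho)\leq g(s)e^{-4\eta h}$ at all these points. By monotonicity in $s$ and the definition of $\Omega_0$, typically
\begin{equation}\label{halo2}
\#(A(s)\setminus\Lambda_\rho)\leq e^{-3\eta h}\,\#A(s-)\qquad\text{for all }s\in I .
\end{equation}

\noindent\textbf{Step 3: most sites descend from a founder.} Let $F_\emptyset$ be the number of sites of $A(t)$ with no founder on their line. At most $Ce^{(1-\eta)h}$ of them lie in $\Lambda_R$. On average, at most $C$ of them have a line with more than $Kt$ jumps. The line of any other one contains a jump $(x,v)$ of length at least $L=R/(2Kt)$. If $\tau(v)\in I$ and $x\in\Lambda_\rho$, then $|v|\geq L-\rho\geq\rho e^{\eta h/d}$, and $v$ would be a founder. So two cases remain, and we count them with Lemma \ref{l:first}(2).

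By \eqref{consts}, the sites for which $\tau(v)\notin I$ have a mean number at most
\[
CL^{d-\alpha}\,t\,g(\eps t)g(t)\leq e^{(-a(1-\eta)+a/4+1+o(1))h}\leq e^{(1-a/2)h}.
\]
By \eqref{halo}, those for which $\tau(v)\in I$ and $x\notin\Lambda_\rho$ have a mean number at most
\[
CL^{d-\alpha}\,t\,G(t)e^{-8\eta h}\leq e^{(-a(1-\eta)+1+a-8\eta+o(1))h}\leq e^{(1-6\eta)h}.
\]
Hence $\E[F_\emptyset]\leq Ce^{(1-\eta)h}$, and typically
\begin{equation}\label{orphans}
F_\emptyset\leq e^{-\eta h/4}\,\#A(t).
\end{equation}

\noindent\textbf{Step 4: each family is small.} For a founder $v$, let $F_v$ be the number of sites of $A(t)$ for which $v$ is the last founder on their line. By (C) and \eqref{conc}, a site occupied after time $\eps t$ has more than $t^3g((1-\eps)t)$ descendants at time $t$ with conditional probability at most $2e^{-ct^2}$. The mean number of sites occupied before $t$ is at most $Ce^{\ell t}$. Since $t^3g((1-\eps)t)\leq e^{(1-\delta/2)h}$ for large $t$, typically
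\begin{equation}\label{small}
\max_vF_v\leq e^{-\delta h/4}\,\#A(t).
\end{equation}

\noindent\textbf{Step 5: the martingale.} Let $\mathcal G$ be generated by $\mathcal H$, the colouring of $A(s_0)$, the set of founders, and the parents of all the other sites occupied after $s_0$. The numbers $F_v$ and $F_\emptyset$ are $\mathcal G$-measurable. Given $\mathcal G$, the parents of the founders are independent. The parent of $v$ is chosen in $A(\tau(v)-)\cap\Lambda_\rho$, with weights
\[
J(x-v)=|v|^{-\alpha}\big(1+O(e^{-\eta h/d})\big).
\]
List the founders $v_1,v_2,\dots$ in chronological order. Let $\xi_j$ be the indicator that $v_j$ has type $1$. Let $\pi_j$ be its conditional mean given $\mathcal G$ and the parents of $v_1,\dots,v_{j-1}$. This information determines the types of all sites occupied before $\tau(v_j)$. So, on the event \eqref{halo2},
\[
|\pi_j-X(\tau(v_j)-)|\leq Ce^{-\eta h/d}+Ce^{-3\eta h}\qquad\text{for all }j.
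\]
Given $\mathcal G$, the partial sums of $F_{v_j}(\xi_j-\pi_j)$ form a martingale, with variance at most $\sum_jF_{v_j}^2\leq\#A(t)\max_vF_v$. By \eqref{small} and Chebyshev's inequality, typically
\[
\Big|\sum_jF_{v_j}(\xi_j-\pi_j)\Big|\leq e^{-\delta h/16}\,\#A(t).
\]
The number of sites of type $1$ differs from $\sum_jF_{v_j}\xi_j$ by at most $F_\emptyset$, and $\sum_jF_{v_j}=\#A(t)-F_\emptyset$. Together with \eqref{orphans}, this shows that $X(t)$ is typically within $Ce^{-ct^p}$ of a convex combination of the values $X(\tau(v_j)-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:neutral}]
Suppose that \eqref{avg} holds for all $t\geq u$. Apply it successively on the intervals $[u(1-\eps)^{-j},u(1-\eps)^{-j-1}]$, $j\geq0$. The errors add up to at most $\sum_j2(1-\eps)^j/u=2/(\eps u)$, so the inequalities of point (1) hold for all $t\geq u$. With Lemma \ref{l:avg} for the true types, this proves (1).

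For point (2), let $u=4s_0/\eps$. Consider the $s_0$-colouring in which the sites of $A(0)$ keep their types, and the other sites of $A(s_0)$ receive type $1$ with probability $q$, independently of everything else. Let $s\in[3s_0/2,u]$ be a grid time. Split $A(s)$ into families according to the last ancestor in $A(s_0)$. Since $s-s_0\leq(1-\eps/4)s$, the argument of Step 4 shows that typically each family has size at most $e^{-\delta h(s)/4}\#A(s)$. On this event, given the occupation times and the genealogy, $X(s)$ has variance at most $e^{-\delta h(s)/4}$, and its mean is within $Ce^{-\delta h(s)/4}$ of $q$.

By Chebyshev's inequality and \eqref{grid}, $\sup_{[2s_0,u]}|X-q|\to0$ in probability as $s_0\to\infty$. Note that $2s_0=\eps u/2$. By Lemma \ref{l:avg} and the first paragraph, we can choose $s_0$ such that, for this colouring, $\sup_{t\geq u}|X(t)-q|\leq\zeta$ with positive probability.

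It remains to return to the true types. Given $\mathcal H$, any site may have its parent in $A_1(0)$ or in $A_2(0)$. So every assignment of types to the finite set $A(s_0)\setminus A(0)$ has positive conditional probability, and the later parents are independent of it. The joint law of the occupation times and types under our colouring is thus absolutely continuous with respect to the true one. This proves (2).
\end{proof}

\section{Proof of Theorem \ref{t:loss}}\label{s:loss}

Assumption \ref{a2} holds,  $\theta=\alpha-2d\in(0,1)$, and we use common weights. Then $\tau(y)$ is at least the total weight of the line of $y$, and
\begin{equation}\label{lip}
\tau(y)\leq\tau(x)+T(x,y)/\lambda\qquad\text{for all }x,y.
\end{equation}
In this section, constants do not depend on the initial configuration. We use the notation of Lemmas \ref{l:upper} and \ref{l:lower}.

\begin{lem}\label{l:bottle}
There is $c>0$ such that, from any finite initial configuration, with probability at least $c$ all but finitely many sites descend from one initially vacant site.
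\end{lem}

\begin{proof}
Take $\eps_0$ and $L$ from Lemma \ref{l:lower}. Let $\kappa\in(0,1/2)$ be a small constant, and let $r$ be a large power of $L$ such that $A(0)\subset\Lambda_{\kappa r}$. Put
\[
D=\Lambda_{3r},\qquad O=\Z^d\setminus D,\qquad S=\Lambda_{4r}\setminus D,\qquad b=\lambda\eps_0r^\theta/4 .
\]
We define three events. On their intersection, one migrant will reach the shell $S$ and fill it before any other line leaves $D$.

\smallskip
\noindent\textbf{Edges inside $D$.} Let $E_1$ be the event that $(0,r)$ is not $\eps_0$-crossed and that $\diam(\Lambda_{\kappa r})\leq b$. By Lemmas \ref{l:upper} and \ref{l:lower}, $\P(E_1)\geq1/4$ if $\kappa$ is small.

\smallskip
\noindent\textbf{Edges inside $O$.} Let $E_2$ be the event that
\[
\max_{x,y\in S}T_O(x,y)\leq b\qquad\text{and}\qquad\sum_{y\in O}|y|^{-\alpha}\,T_O(S,y)\leq C_1r^{-d}.
\]
Cover $S$ by at most $C\kappa^{-d}$ cubes of side $\lceil\kappa r\rceil$ contained in $S$. Fix $m>d/\theta$. By Lemma \ref{l:upper}, the largest of their diameters has $L^m$ norm at most $C\kappa^{\theta-d/m}r^\theta$. We now fix $\kappa$ so small that this maximum is at most $b/3$ with probability at least $1/2$. Two disjoint cubes of the cover are joined by an edge of weight at most $b/3$ with probability at least
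\[
1-\exp\big(-(\kappa r)^{2d}(8r)^{-\alpha}b/3\big)\geq c .
\]
If all these events occur, the first condition of $E_2$ holds.

Each $y\in O$ lies in a cube of side $2|y|+1$ which is contained in $O$ and meets $S$. So $\E[T_O(S,y)]\leq C|y|^\theta$, and the sum in $E_2$ has mean at most $Cr^{d+\theta-\alpha}=Cr^{-d}$. The second condition thus holds with probability at least $1/2$ for a suitable $C_1$. All these events are decreasing in the weights, and their number is bounded. Harris' inequality gives $\P(E_2)\geq c$.

\smallskip
\noindent\textbf{Edges between $D$ and $O$.} For $y\in O$ let $U(y)=(3b+T_O(S,y))/\lambda$. Let $\mathcal E$ be the set of edges $\{x,y\}$ with $x\in D$ and $y\in O$ such that $x\in\Lambda_{2r}$ or $y\notin S$. They satisfy $|x-y|\geq|y|/4$. Hence, on $E_2$,
\[
\sum_{\{x,y\}\in\mathcal E}J(x-y)U(y)\leq Cr^d\sum_{y\in O}|y|^{-\alpha}U(y)\leq C_2 .
\]
Let $E_3$ be the event that some edge $\{u,v\}$ with $u\in\Lambda_{\kappa r}$ and $v\in S$ has weight at most $b$, while every other edge $\{x,y\}\in\mathcal E$ has weight larger than $U(y)$. There are at least $cr^{2d}$ choices of $\{u,v\}$, and they give disjoint events. Given the weights inside $O$, each has probability at least $cr^{\theta-\alpha}e^{-C_2}=cr^{-2d}e^{-C_2}$ on $E_2$. As the three families of edges are disjoint, $\P(E_1\cap E_2\cap E_3)\geq c$.

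\smallskip
Suppose that the three events occur. By \eqref{lip}, $\tau(y)\leq U(y)$ for every $y\in O$. Assume that the line of some site of $O$ does not contain the jump $(u,v)$, and let $(x,y)$ be its first jump into $O$. If $\{x,y\}\in\mathcal E$, then $\tau(y)\geq w_{\{x,y\}}>U(y)$. Otherwise $y\in S$ and $x\notin\Lambda_{2r}$. The line of $x$ then goes from $\Lambda_r$ to the complement of $\Lambda_{2r}$ inside $D$, so $\tau(y)>\eps_0r^\theta>3b/\lambda=U(y)$. Both cases are impossible, so every site of $O$ descends from $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:loss}]
Fix an integer $t$. Let $E$ be the event that all but finitely many sites descend from one site occupied after $t$. By Lemma \ref{l:bottle} and the Markov property, the conditional probability of $E$ given the past at any time $s\geq t$ is at least $c$. L\'evy's zero--one law gives $\P(E)=1$.
\end{proof}

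\section{Proof of Theorem \ref{t:slow}}\label{s:slow}

Assumption \ref{a1} holds and $\lambda>\lambda_*$. For each type we build a chain of outposts without competition. We then show that the other type is unlikely to touch this chain in time.

\subsection{Choice of the scales}
There is $t_*>0$ such that $h(\lambda t_*)>ah(4t_*)$. Indeed, otherwise iteration would give $h((\lambda/4)^n)\leq a^nh(1)$ for all $n$. Since $h(t)\geq ct^p$, this would imply $(\lambda/4)^p\leq a$, that is, $\lambda\leq\lambda_*$. Choose $\eta>0$ such that
\begin{equation}\label{eta}
(1-3\eta)h(\lambda t_*)\geq a(1+\eta)h(4t_*),\qquad3\eta<a(2\beta-1).
\end{equation}
For a large integer $n$ and $k\geq0$, put
\[
t_k=2^{n+k}t_*,\qquad h_k=h(\lambda t_k),\qquad R_k=e^{(1+\eta)h(2t_k)/d}.
\]
For large $n$ we have $R_{k+1}\geq10R_k$ for all $k$, and $A(0)\subset\Lambda_{R_0/10}$. The scaling relation and \eqref{eta} give
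\begin{equation}\label{Rk}
R_k^{\alpha-d}\geq e^{2\beta ah_k},\qquad R_{k+1}^{\alpha-d}\leq e^{(1-3\eta)h_k}.
\end{equation}

With positive probability, the first two jumps of the process give type $1$ to $\lceil R_0\rceil e_1$ and type $2$ to $-\lceil R_0\rceil e_1$. By the Markov property we may start from the resulting configuration $(A_1',A_2')$, and we use independent weights. It suffices to show that each type is then infinite with a probability tending to $1$ as $n\to\infty$. Fix a type $i$, let $i'$ be the other one, and let $x_0$ be the new site of type $i$.

\subsection{A chain of outposts}
This construction uses only the weights $w^i$. Suppose that $x_k$ has been defined, with $R_k\leq|x_k|\leq2R_k$, and let $Q_k=x_k+\Lambda_{R_k/10}$. Let $U_k$ be the set of sites joined to $x_k$ by a path in $Q_k$ with at most $Kt_k$ edges and with weight at most $\lambda t_k-1$. Stage $k$ succeeds if an edge of weight at most $1$ joins $U_k$ to the annulus $\{R_{k+1}\leq|y|\leq2R_{k+1}\}$. In that case, $x_{k+1}$ is the endpoint in the annulus of the lightest such edge.

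The edges examined at stage $k$ have both endpoints outside $Q_0\cup\dots\cup Q_{k-1}$. They are therefore independent of the earlier stages. By Lemma \ref{l:quenched},
\[
\P\big(V(\lambda t_k-1)<2e^{(1-2\eta)h_k}\big)\leq C/t_k .
\]
By Lemma \ref{l:first}(3), \eqref{gG}, \eqref{Rk} and \eqref{eta}, the mean number of sites of $B_0(\lambda t_k-1)$ whose line has more than $Kt_k$ jumps or leaves $\Lambda_{R_k/10}$ is at most
\[
1+e^{(1+a-2\beta a+o(1))h_k}\leq e^{(1-3\eta)h_k}.
\]
Hence $\#U_k\geq e^{(1-2\eta)h_k}$ with probability at least $1-C/t_k$. On this event, by \eqref{Rk}, stage $k$ fails with probability at most
\[
\exp\big(-c\,\#U_k\,R_{k+1}^{d-\alpha}\big)\leq\exp(-ce^{\eta h_k}).
\]
So all stages succeed with probability at least $1-C/t_0$.

In that case, concatenation gives an infinite path $\gamma$ from $x_0$, which we choose as a function of $w^i$. It is contained in $\bigcup_kQ_k$ and has at most $Kt_k+1$ sites in $Q_k$. Its part from $x_k$ to $x_{k+1}$ has weight at most $\lambda t_k$. If nothing blocks it, type $i$ therefore reaches all sites of $\gamma\cap Q_k$ by time $t_0+\dots+t_k<2t_k$.

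\subsection{The chain is not blocked}
Let $T'$ be the passage time for the weights $w^{i'}$. It is independent of $\gamma$. As $\lambda_{i'}\leq1$, type $i'$ cannot occupy a site $y$ before time $T'(A'_{i'},y)$. Every $y\in Q_k$ is at distance at least $R_k/2$ from $A'_{i'}$, and $\#A'_{i'}$ does not depend on $n$. By Lemma \ref{l:first}(4) and \eqref{gG}, for any site $y$ at such a distance,
\[
\P\big(T'(A'_{i'},y)\leq2t_k\big)\leq Ce^{-2t_k}+Ct_k^{\alpha+1}R_k^{-\alpha}G(2t_k)\leq e^{-\eta h(t_k)} .
\]
Thus, outside an event of probability at most
\[
\frac C{t_0}+\sum_{k\geq0}(Kt_k+1)e^{-\eta h(t_k)},
\]
the path $\gamma$ exists and, for every $k$, type $i'$ occupies no site of $\gamma\cap Q_k$ by time $2t_k$. By induction along $\gamma$, all its sites are then of type $i$. The last bound tends to $0$ as $n\to\infty$, which proves Theorem \ref{t:slow}. \qed

\appendix
\section{Technical results}

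We first recall a Bernstein inequality for martingales \cite[Lemma 2.1]{vdG}.

\begin{lem}\label{l:bern}
Let $M$ be a locally square integrable martingale whose jumps are bounded by $b$ in absolute value. For all $x,v>0$,
\[
\P\big(|M_s-M_0|\geq x\text{ and }\langle M\rangle_s\leq v\text{ for some }s\big)\leq2\exp\Big(-\frac{x^2}{2(v+bx)}\Big).
\]
\end{lem}

In the two remaining lemmas, $\alpha=2d+\theta$ with $\theta\in(0,1)$. The exponent $\theta$ for passage times is due to \cite{CD}. We need bounds which are sharp up to constants, so we give proofs. A cube of side $r$ is a product of $d$ intervals of $r$ consecutive integers. For a cube $Q$, let $\diam(Q)=\max_{x,y\in Q}T_Q(x,y)$.

\begin{lem}\label{l:upper}
For $m>d/\theta$ there is $C$ such that $\|\diam(Q)\|_{L^m}\leq Cr^\theta$ for every cube $Q$ of side $r$.
\end{lem}

\begin{proof}
Let $f(r)=\max_{x,y\in Q}\|T_Q(x,y)\|_{L^m}$, which is finite. Fix $\chi>0$ with $2(2\chi)^\theta\leq1/2$. Let $r\geq1/\chi$ and $r'=\lceil\chi r\rceil\leq2\chi r$. Given $x,y\in Q$, choose subcubes $Q_x\ni x$ and $Q_y\ni y$ of side $r'$. If they intersect, we join $x$ to $y$ through a common point. Otherwise we use the lightest edge between $Q_x$ and $Q_y$. Its weight is exponential with rate at least $(r')^{2d}r^{-\alpha}\geq\chi^{2d}r^{-\theta}$, and its endpoints are independent of the weights inside $Q_x$ and $Q_y$. Thus $f(r)\leq2f(r')+Cr^\theta$, and by induction $f(r)\leq Cr^\theta$.

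Now cover $Q$ by $2^d$ subcubes of side $\lceil r/2\rceil$, and repeat until the side is $1$. Generation $j$ has at most $2^{jd}$ cubes, of side at most $3r2^{-j}$. Mark one point in each cube. Every site of $Q$ is joined to the marked point of $Q$ through the marked points of a nested sequence of cubes. The largest passage time between the marked points of a cube of generation $j$ and of its parent cube has $L^m$ norm at most $C2^{jd/m}(r2^{-j})^\theta$. These bounds have a sum at most $Cr^\theta$.
\end{proof}

We say that $(x,r)$ is \emph{$\eps$-crossed} if some path contained in $x+\Lambda_{3r}$ goes from $x+\Lambda_r$ to the complement of $x+\Lambda_{2r}$ and has weight at most $\eps r^\theta$.

\begin{lem}\label{l:lower}
There are $\eps_0>0$ and an integer $L\geq2$ such that, whenever $r$ is a power of $L$, $(0,r)$ is $\eps_0$-crossed with probability at most $1/2$.
\end{lem}

\begin{proof}
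Since $\theta<1$, we can choose $L$ such that $N=\lfloor L/10\rfloor-1$ satisfies $N-1\geq L^\theta$. Let $\phi(r)$ be the probability that $(0,r)$ is $\eps$-crossed, and let $r=Lr'$. The probability that some edge in $\Lambda_{3r}$ has length larger than $r'$ and weight at most $\eps r^\theta$ is at most
\[
Cr^d(r')^{d-\alpha}\eps r^\theta=CL^{\alpha-d}\eps .
\]

Suppose that there is no such edge, and consider a crossing path. For $1\leq j\leq N$, let $y_j$ be its first site of norm at least $r+10jr'$. Choose $x_j\in r'\Z^d$ with $|x_j-y_j|\leq r'$. Then
\[
r+(10j-1)r'\leq|x_j|\leq r+(10j+2)r',
\]
so the boxes $x_j+\Lambda_{3r'}$ are disjoint. After $y_j$ the path leaves $x_j+\Lambda_{2r'}$, and up to this exit it stays in $x_j+\Lambda_{3r'}$. If at most one pair $(x_j,r')$ were $\eps$-crossed, the weight of the path would exceed $(N-1)\eps(r')^\theta\geq\eps r^\theta$. So two pairs with disjoint boxes are $\eps$-crossed. There are at most $(6L+1)^d$ possible centres, and disjoint boxes are independent. Hence, for a constant $C_L$,
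\[
\phi(Lr')\leq C_L\eps+(6L+1)^{2d}\phi(r')^2 .
\]
Enlarging $C_L$, we also have $\phi(1)\leq C_L\eps$. If $\eps$ is small enough, induction gives $\phi(L^n)\leq2C_L\eps\leq1/2$ for all $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} D. Aldous. Weak concentration for first passage percolation times, graph coverage times, and general increasing set-valued processes. \emph{ALEA} 13, 2016.

\bibitem{Be} N. Berger. A lower bound for the chemical distance in sparse long-range percolation models. Preprint, 2004.

\bibitem{BZP} R. Bialozyt, B. Ziegenhagen and R. J. Petit. Contrasting effects of long distance seed dispersal on genetic diversity during range expansion. \emph{J. Evol. Biol.} 19, 2006.

\bibitem{Bi} M. Biskup. On the scaling of the chemical distance in long-range percolation models. \emph{Ann. Probab.} 32, 2004.

\bibitem{BL} M. Biskup and J. Lin. Sharp asymptotic for the chemical distance in long-range percolation. \emph{Random Structures Algorithms} 55, 2019.

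\bibitem{CD} S. Chatterjee and P. S. Dey. Multiple phase transitions in long-range first-passage percolation on square lattices. \emph{Comm. Pure Appl. Math.} 69, 2016.

\bibitem{GM} O. Garet and R. Marchand. Coexistence in two-type first-passage percolation models. \emph{Ann. Appl. Probab.} 15, 2005.

\bibitem{GwM} E. Gwynne and J. Miller. Confluence of geodesics in Liouville quantum gravity for $\gamma\in(0,2)$. \emph{Ann. Probab.} 48, 2020.

\bibitem{HP98} O. H\"aggstr\"om and R. Pemantle. First passage percolation and a model for competing spatial growth. \emph{J. Appl. Probab.} 35, 1998.

\bibitem{HP00} O. H\"aggstr\"om and R. Pemantle. Absence of mutual unbounded growth for almost all parameter values in the two-type Richardson model. \emph{Stochastic Process. Appl.} 90, 2000.

\bibitem{HF} O. Hallatschek and D. S. Fisher. Acceleration of evolutionary spread by long-range dispersal. \emph{Proc. Natl. Acad. Sci. USA} 111, 2014.

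\bibitem{HHRN} O. Hallatschek, P. Hersen, S. Ramanathan and D. R. Nelson. Genetic drift at expanding frontiers promotes gene segregation. \emph{Proc. Natl. Acad. Sci. USA} 104, 2007.

\bibitem{Ho} C. Hoffman. Coexistence for Richardson type competing spatial growth models. \emph{Ann. Appl. Probab.} 15, 2005.

\bibitem{INH} K. M. Ibrahim, R. A. Nichols and G. M. Hewitt. Spatial patterns of genetic variation generated by different forms of dispersal during range expansion. \emph{Heredity} 77, 1996.

\bibitem{LM} B. Lodewijks and N. Maitra. Long-range competition on the torus. Preprint, 2024.

\bibitem{PH} J. Paulose and O. Hallatschek. The impact of long-range dispersal on gene surfing. \emph{Proc. Natl. Acad. Sci. USA} 117, 2020.

\bibitem{PHH} J. Paulose, J. Hermisson and O. Hallatschek. Spatial soft sweeps: patterns of adaptation in populations with long-range dispersal. \emph{PLoS Genet.} 15, 2019.

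\bibitem{Sm} C. Smadi. The effect of recurrent mutations on genetic diversity in a large population of varying size. arXiv:1511.03538, 2015.

\bibitem{Tr} P. Trapman. The growth of the infinite long-range percolation cluster. \emph{Ann. Probab.} 38, 2010.

\bibitem{vdG} S. van de Geer. Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Ann. Statist.} 23, 1995.

\end{thebibliography}

\end{document}
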